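\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ii}{\sqrt{-1}\,}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title{Sharp Dimension Estimates and Rigidity\\ from the Liouville Theorem in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a complete noncompact K\"ahler manifold $M^n$ whose holomorphic bisectional curvature is nonnegative. Chen, Fu, Yin and Zhu proved that its holomorphic functions of degree at most $d$ satisfy
$$\dim_\C\OO_d(M^n)\le\dim_\C\OO_{[d]}(\C^n),$$
and that equality at one positive integer characterizes $\C^n$. We deduce both assertions from the Liouville theorem for subharmonic functions of one variable, applied to the distance from a point to the level sets of a holomorphic function. The method also gives an elementary proof of their refinement in terms of volume growth, with its splitting statement. Only the holomorphic sectional curvature has to be nonnegative.
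\end{abstract}

\section{Introduction}

This paper concerns holomorphic functions of polynomial growth on nonnegatively curved K\"ahler manifolds. On $\C^n$, Liouville's theorem identifies these functions with the polynomials. The Liouville theorems of Yau \cite{Y1} and Cheng-Yau \cite{CY} for nonnegative Ricci curvature led Yau \cite{Y2} to ask whether, among nonnegatively curved manifolds, Euclidean space has the most functions of a given growth. For harmonic functions, Colding and Minicozzi \cite{CM} proved finite dimensionality, while a recent preprint \cite{OA} gives a counterexample to the sharp comparison.

For holomorphic functions the sharp comparison holds. Write $\OO_d(M^n)$ for the space of holomorphic functions of degree at most $d$ on a K\"ahler manifold of complex dimension $n$, and $[d]$ for the integer part of $d$. All manifolds are assumed connected. The first sharp result is due to Ni.

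\begin{theorem}[Ni \cite{N}]
If a complete noncompact K\"ahler manifold $M^n$ has nonnegative holomorphic bisectional curvature and maximal volume growth, then $\dim_\C\OO_d(M^n)\le\dim_\C\OO_{[d]}(\C^n)$ for every $d>0$.
\end{theorem}

The main theorem of Chen-Fu-Yin-Zhu \cite[Theorem 1.2]{CFYZ} drops the volume hypothesis and settles the case of equality. Liu \cite{L} later showed that nonnegative holomorphic sectional curvature, a weaker condition, is enough. Our purpose is to give a simpler proof of the theorem, and we do so in this generality.

\begin{theorem}[Chen-Fu-Yin-Zhu \cite{CFYZ}, Liu \cite{L}]\label{main}
If a complete noncompact K\"ahler manifold $M^n$ has nonnegative holomorphic sectional curvature, then
$$\dim_\C\OO_d(M^n)\le\dim_\C\OO_{[d]}(\C^n)\qquad\text{for every }d>0.$$
Equality occurs at a positive integer $d$ exactly when $M^n$ is holomorphically isometric to the flat space $\C^n$.
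\end{theorem}

The proof in \cite{CFYZ} rests on heat kernel bounds, Ni's Li-Yau-Hamilton inequality and the splitting theory of Ni-Tam \cite{NT}. The simplest earlier proof that we know, and the closest to ours, is Liu's; see also Yu-Zhang \cite{YZ}. It starts from a Hessian comparison theorem and proves a three circle theorem on $M^n$, using perturbed barriers and Calabi's trick at the cut locus. Two monotonicity formulas follow, and rigidity is obtained by tracing equality back through these steps.

We work instead in the plane in which the function takes its values. If $f(p)=0$, let $\rho(w)$ be the distance from $p$ to $\{f=w\}$. One second variation of arc length shows that $\log\rho$ is superharmonic on $\C\setminus\{0\}$. If $f\not\equiv0$ has degree at most $d$ and vanishes at $p$ to order at least $d$, the Liouville theorem in the plane then forces the identity
$$|w|=c\,\rho(w)^d.$$
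Both halves of Theorem \ref{main} are read off from this identity as $w\to0$. We need no three circle theorem, monotonicity formula or maximum principle on $M^n$. The distance function is never differentiated, so the cut locus plays no role.

The identity also replaces the heat equation in the following more general result.

\begin{theorem}\label{vol}
Let $M^n$ be as in Theorem \ref{main}. Assume that $\Vol(B(x_0,R))\le C(1+R)^{2k}$ for all $R>0$, where $x_0\in M^n$ and $k,C>0$. Then
$$\dim_\C\OO_d(M^n)\le\dim_\C\OO_{[d]}(\C^{[k]})\qquad\text{for every }d>0.$$
Equality occurs at a positive integer $d$ exactly when $M^n$ is holomorphically isometric to $\C^{[k]}\times M_2$, where $M_2$ is a complete K\"ahler manifold on which every holomorphic function of polynomial growth is constant.
\end{theorem}

For nonnegative bisectional curvature, which the factor $M_2$ then inherits, this is \cite[Theorem 1.4]{CFYZ}. Under the present hypothesis it appears to be new. We do not treat the improved estimate of \cite{CFYZ} for Ricci curvature positive at a point.

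Several ingredients are borrowed. The curvature inequality (2.2) is a variational form of the Hessian comparison of Li-Wang \cite{LW}, and it was Liu who saw that the radial complex line suffices for this problem. The idea of detecting curvature by a function with leading term $z_1^d$ is also his. Lemma \ref{touch} is related to the K\"ahler versions of Oka's lemma \cite{T,E,S}, in which the point moves and the set is fixed, and it uses support functions in the manner of Wu \cite{W}. The count of Taylor coefficients is the Poincar\'e-Siegel argument. The passage from the universal cover to $M^n$ follows \cite{CFYZ}.

Section 2 contains the whole proof of Theorem \ref{main}. Theorem \ref{vol} is proved in Section 3.

\section{The Dimension Estimate and Its Rigidity}

Let $M^n$ be as in Theorem \ref{main}, with complex structure $J$. We regard each real tangent space as a complex vector space, with Hermitian product $\langle\cdot,\cdot\rangle$ linear in the first variable. For $X\ne0$, let $H(X)\ge0$ be the sectional curvature of the plane spanned by $X$ and $JX$.

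Fix $p\in M^n$ and put $r=\dist(p,\cdot)$. As in \cite{CFYZ}, a holomorphic function $f$ belongs to $\OO_d(M^n)$ if for every $\epsilon>0$ we have $|f|\le C_\epsilon(1+r)^{d+\epsilon}$. This condition does not depend on $p$. By Cauchy's inequalities, $\OO_d(\C^n)$ consists of the polynomials of degree at most $[d]$.

Let $f\not\equiv0$ be holomorphic on $M^n$ with $f(p)=0$. On $\C^*=\C\setminus\{0\}$ define
$$\rho(w)=\dist\big(p,f^{-1}(w)\big)\in(0,+\infty].$$
Then $\rho\not\equiv+\infty$, and
\begin{equation}\label{basic}
\rho(f(x))\le r(x)\qquad\text{whenever } f(x)\ne0.
\end{equation}
By completeness, each nonempty level set is reached from $p$ by a shortest geodesic. Hence $\{\rho\le R\}=f(\overline{B(p,R)})\cap\C^*$ is closed in $\C^*$, so $\rho$ is lower semicontinuous. We write $\Delta$ for the Laplacian of the plane.

\begin{lemma}\label{touch}
Let $\psi$ be a smooth real function near $w\in\C^*$ such that $\psi\le\log\rho$, with equality at $w$. Let $\gamma:[0,\ell]\to M^n$ be a shortest unit speed geodesic from $p$ to $f^{-1}(w)$. Then $\Delta\psi(w)\le0$, and equality implies $H(\gamma')\equiv0$. In particular, $\log\rho$ is superharmonic on $\C^*$.
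\end{lemma}

\begin{proof}
Put $q=\gamma(\ell)$, $e=\gamma'(\ell)$ and $u=\psi\circ f$. By \eqref{basic}, $u\le\log r$ near $q$, with equality at $q$. Let $L(s)$ be the length of the curve
$$t\longmapsto\exp_{\gamma(t)}\big(s\,\tfrac t\ell\,J\gamma'(t)\big),\qquad 0\le t\le\ell,$$
which joins $p$ to $\exp_q(sJe)$. Since $J\gamma'$ is parallel and normal to $\gamma$, and the transversal curves are geodesics, the variation formulas give
$$L(0)=\ell,\qquad L'(0)=0,\qquad L''(0)=\frac1\ell-\frac1{\ell^2}\int_0^\ell t^2H(\gamma'(t))\,dt.$$
For small $|s|$ we have
$$u(\exp_q(se))\le\log(\ell+s),\qquad u(\exp_q(sJe))\le\log L(s),$$
with equality at $s=0$. Compare second derivatives at $s=0$ and add:
\begin{equation}\label{second}
|Df(e)|^2\,\Delta\psi(w)=\nabla^2u(e,e)+\nabla^2u(Je,Je)\le-\frac1{\ell^3}\int_0^\ell t^2H(\gamma'(t))\,dt.
\end{equation}
The equality here is the chain rule, since a holomorphic function on a K\"ahler manifold satisfies $Df(Je)=\ii Df(e)$ and $\nabla^2f(Je,Je)=-\nabla^2f(e,e)$. Comparing first derivatives gives $Du(e)=1/\ell$, so $Df(e)\ne0$. Both claims about $\psi$ now follow from \eqref{second}.

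Superharmonicity follows in the usual way. Let $h$ be continuous on a closed disc in $\C^*$ and harmonic inside, with $h\le\log\rho$ on the boundary. If $h>\log\rho$ somewhere, then for small $\epsilon>0$ the function $\log\rho-h-\epsilon|w|^2$ attains its minimum $b$ at an interior point. But $\psi=h+\epsilon|w|^2+b$ has $\Delta\psi>0$, a contradiction.
\end{proof}

\begin{lemma}\label{identity}
Let $d>0$, and suppose that $f\in\OO_d(M^n)$, $f\not\equiv0$, has vanishing order $\ord_p(f)\ge d$.
\begin{enumerate}
\item[(i)] The number $c=\limsup_{x\to p}|f(x)|/r(x)^d$ is positive, and
\begin{equation}\label{id}
|w|=c\,\rho(w)^d\qquad\text{for all }w\in\C^*.
\end{equation}
\item[(ii)] If $d$ is an integer and $f(\exp_pv)=\langle v,X\rangle^d+O(|v|^{d+1})$ for some $X\ne0$, then $c=|X|^d$ and $H(X)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{touch}, the function
$$U(w)=\log|w|-d\log\rho(w)$$
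is subharmonic on $\C^*$. For each $\epsilon>0$ the hypotheses give a constant $C$ with $|f|\le C\max(r^d,r^{d+\epsilon})$, and hence $|w|\le C\max(\rho(w)^d,\rho(w)^{d+\epsilon})$. Thus $U$ is bounded above near $0$, and $\limsup_{w\to\infty}U(w)/\log|w|\le0$.

By the Liouville theorem, $U$ is constant. We recall why. For $\delta>0$, the function $U-\delta\,\big|\log|w|\big|$ is subharmonic off the unit circle and tends to $-\infty$ at $0$ and at $\infty$, so it is at most $\max_{|w|=1}U$. Letting $\delta\to0$ shows that $U$ attains its maximum, and is therefore constant.

So \eqref{id} holds with some constant $c>0$. By \eqref{basic}, $|f|\le c\,r^d$ on $M^n$. Equality holds at the points of $f^{-1}(w)$ nearest to $p$, and these tend to $p$ as $w\to0$. Hence $c$ is the stated upper limit.

(ii) The expansion of $f$ gives $c=|X|^d$. Let $v_w$ be the initial unit vector of a shortest geodesic from $p$ to $f^{-1}(w)$. By \eqref{id}, $\log\rho$ is harmonic, so Lemma \ref{touch} with $\psi=\log\rho$ gives $H(v_w)=0$. Moreover, as $w\to0$,
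$$|X|^d=\frac{|f(\exp_p(\rho(w)v_w))|}{\rho(w)^d}=|\langle v_w,X\rangle|^d+O(\rho(w)).$$
A limit point $v$ of the $v_w$ therefore satisfies $|\langle v,X\rangle|=|X|$. So $v$ is a complex multiple of $X$, and $H(X)=H(v)=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Choose holomorphic coordinates $z_1,\dots,z_n$ centered at $p$, and let
$$P:\OO_d(M^n)\longrightarrow\OO_{[d]}(\C^n)$$
send a function to its Taylor polynomial of order $[d]$. If $P(f)=0$, then $\ord_p(f)>d$ and $|f|/r^d\to0$ at $p$, so $f\equiv0$ by Lemma \ref{identity}(i). Thus $P$ is injective, which proves the estimate.

Suppose that equality holds at a positive integer $d$. Then $P$ is onto, for every $p$ and all coordinates. Given $0\ne X\in T_pM^n$, choose the coordinates so that $Dz_1=\langle\cdot,X\rangle$ at $p$. Lemma \ref{identity}(ii), applied to $f=P^{-1}(z_1^d)$, gives $H(X)=0$.

A complete K\"ahler manifold with $H\equiv0$ has the flat space $\C^n$ as its universal cover \cite[Chapter IX, \S7]{KN}. The covering map $\pi$ does not increase distances, so $\pi^*$ embeds $\OO_d(M^n)$ in $\OO_d(\C^n)$. The dimensions agree, so the coordinate functions of $\C^n$ are pulled back from $M^n$. Hence $\pi$ is injective, and is a holomorphic isometry. The converse is immediate.
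\end{proof}

\section{Generalization to Slower Volume Growth}

We turn to Theorem \ref{vol}. Let $\mathcal P=\bigcup_d\OO_d(M^n)$. Let $m$ be the largest number of functions $f_1,\dots,f_m\in\mathcal P$ whose differentials are linearly independent over $\C$ at some point, and fix such functions. Their differentials are independent on an open set $\Omega$ whose complement is a proper analytic subset.

The next lemma is the Chern-Levine-Nirenberg type argument of \cite[Section 4]{CFYZ}. We integrate by parts only once at each step, so a Lipschitz cutoff suffices and curvature is not used.

\begin{lemma}\label{rank}
Under the volume hypothesis of Theorem \ref{vol}, $m\le k$.
\end{lemma}

\begin{proof}
Put $h=1+\log(1+\sum|f_i|^2)$ and $\alpha=\ii\partial\bar\partial h$. Then $h\ge1$ has at most logarithmic growth, and $\alpha$ is nonnegative, of rank $m$ on $\Omega$. With $\omega$ the K\"ahler form, set
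$$A_j(R)=\int_{B(x_0,R)}\alpha^j\wedge\omega^{n-j}.$$
For $R\ge2$, take a Lipschitz function $\eta$ equal to $1$ on $B(x_0,R)$ and to $0$ outside $B(x_0,2R)$, with $|\nabla\eta|\le1/R$. For $0\le j<m$ the form $T=\alpha^j\wedge\omega^{n-j-1}$ is closed and nonnegative. By Stokes' theorem,
\begin{align*}
A_{j+1}(R)&\le\int\eta^2h\,\alpha\wedge T
=-\operatorname{Re}\int\ii\partial(\eta^2h)\wedge\bar\partial h\wedge T\\
&=\int h^2\ii\partial\eta\wedge\bar\partial\eta\wedge T-\int\ii\partial(\eta h)\wedge\bar\partial(\eta h)\wedge T\\
&\le C_1\frac{(\log R)^2}{R^2}A_j(2R).
\end{align*}
Iterating, we obtain $0<A_m(1)\le A_m(R)\le C_2(\log R)^{2m}R^{2k-2m}$, with $C_1,C_2$ independent of $R$. Letting $R\to\infty$ gives $m\le k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{vol}]
On $\Omega$, let $K=\bigcap_i\ker Df_i$. By the maximality of $m$, every $f\in\mathcal P$ has $Df|_K=0$. Around $p\in\Omega$ take a coordinate polydisc with $z_i=f_i-f_i(p)$ for $i\le m$. On it, the functions in $\mathcal P$ depend only on $z'=(z_1,\dots,z_m)$. The injective map $P$ of Section 2 therefore takes values in $\OO_{[d]}(\C^m)$. Since $m\le[k]$ by Lemma \ref{rank}, the estimate follows.

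If $M^n=\C^{[k]}\times M_2$ as in the statement, every function in $\mathcal P$ is constant along $M_2$, and equality holds. Conversely, suppose that equality holds at a positive integer $d$. Then $m=[k]$, and $P$ maps onto $\OO_d(\C^m)$ for each $p\in\Omega$. If $m=0$ we take $M_2=M^n$, so assume $m\ge1$.

\medskip
We first show that on $\Omega$ the distribution $K$ is parallel and $H$ vanishes on $K^\perp$. Fix $p\in\Omega$ and $0\ne X\in K_p^\perp$. Let $\varphi$ be the linear combination of $z_1,\dots,z_m$ with $D\varphi=\langle\cdot,X\rangle$ at $p$, and let $f=P^{-1}(\varphi^d)$. Since $f$ depends only on $z'$ in the polydisc, $f=\varphi^d+O(|z'|^{d+1})$ there. So Lemma \ref{identity} applies with any point $x$ of the slice $S=\{z'=0\}$ as base point. It gives $H(X)=0$ and, in terms of the operator norm,
$$\dist(x,f^{-1}(w))=\frac{|w|^{1/d}}{\|D\varphi(x)\|},\qquad x\in S,\ w\in\C^*.$$
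Replacing $x$ by $p$ changes the left side by at most $\dist(x,p)$. Letting $w\to\infty$, we see that $\|D\varphi\|$, and hence $|\partial\varphi|$, is constant on $S$.

Let $\xi$ be the $(1,0)$-vector at $p$ dual to $\partial\varphi$. It corresponds to the complex line of $X$, so the curvature tensor satisfies $R(\xi,\bar\xi,\xi,\bar\xi)=0$. For a $(1,0)$-vector $Y$ tangent to $S$ at $p$, the Bochner formula reads
\begin{equation}\label{bochner}
0=\big(\partial\bar\partial|\partial\varphi|^2\big)(Y,\bar Y)=|\nabla_Y\partial\varphi|^2+R(Y,\bar Y,\xi,\bar\xi).
\end{equation}
The last term is nonnegative by Berger's averaging argument. Indeed, $R(Z,\bar Z,Z,\bar Z)\ge0$ for $Z=\xi+te^{\ii\theta}Y$, and its mean over $\theta$ is $4t^2R(Y,\bar Y,\xi,\bar\xi)+O(t^4)$.

Thus \eqref{bochner} gives $\nabla_Y\partial\varphi=0$. Also $\nabla_{\bar Y}\partial\varphi=0$, as $\partial\varphi$ is holomorphic. Each of $z_1,\dots,z_m$ occurs as $\varphi$ for some $X$, so $\nabla^2f_i(V,\cdot)=0$ for every local section $V$ of $K$. Differentiating $Df_i(V)=0$ now gives $Df_i(\nabla V)=0$. Hence $K$ is parallel on $\Omega$.

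\medskip
Next we extend $K$ to $M^n$. Let $\Pi$ be the orthogonal projection onto $K$. Take any coordinate ball $B$ in $M^n$ and a point $a\in B\cap\Omega$. Parallel transport of $\Pi(a)$ along the straight segments from $a$ defines a smooth tensor field on $B$. The analytic set $B\setminus\Omega$ is a countable union of submanifolds of real codimension at least two, so almost every such segment avoids it. The new field therefore equals $\Pi$ almost everywhere, and hence on all of $B\cap\Omega$. So $\Pi$ extends smoothly to $M^n$. By continuity, the extended $K$ is parallel and $J$-invariant, $H$ vanishes on $K^\perp$, and $Df|_K=0$ for all $f\in\mathcal P$.

By de Rham's theorem \cite[Chapter IV, \S6]{KN}, the universal cover of $M^n$ is a product of two complete simply connected manifolds tangent to $K^\perp$ and $K$. Both are K\"ahler and the first has $H\equiv0$, so the cover is $\C^m\times N$. The functions in $\OO_d(M^n)$ lift to polynomials of degree at most $d$ on $\C^m$. By equality of dimensions, all such polynomials occur. Each deck transformation therefore preserves the projection to $\C^m$. It also preserves $K^\perp$, so it has the form $\mathrm{id}\times\sigma$. Consequently
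$$M^n=\C^m\times M_2,\qquad M_2=N/\pi_1(M^n).$$
A nonconstant holomorphic function of polynomial growth on $M_2$, together with the coordinates of $\C^m$, would contradict the maximality of $m$. Since $m=[k]$, the proof is complete.
\end{proof}

\end{document}
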